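# Non-perturbative bounds on the infrared behavior of interacting bosons at zero temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the static longitudinal susceptibility of a compressible lattice Bose condensate diverges at zero temperature, at least as $1/|p|$ in two dimensions and as $\ln(1/|p|)$ in three, so that the anomalous self-energy vanishes. The proof applies Bogoliubov's inequality to a two-phonon operator and holds at any coupling. For a class of hard-core bosons and for Heisenberg antiferromagnets it requires no unproved hypothesis. For the Bose–Hubbard model we also bound the amplitude of the singularity from below by the hydrodynamic expression, times a factor that equals one in the Bogoliubov approximation.

## 1. Introduction

In the Bogoliubov theory of superfluidity [1], the anomalous self-energy is nonzero and the longitudinal susceptibility is finite at low energy. Neither property is believed to survive in dimension $d\le3$. Corrections to the theory are infrared divergent [2], and Nepomnyashchii and Nepomnyashchii deduced from the skeleton expansion that the anomalous self-energy vanishes at zero momentum and frequency [3]. The underlying mechanism is the divergence of the longitudinal susceptibility induced by the Goldstone mode [4]. The form of this singularity has been obtained from Popov's hydrodynamic action [5,6] and from the renormalization group [7,8], as reviewed by Dupuis [9]. At zero frequency it is $1/|p|$ for $d=2$ and $\ln(1/|p|)$ for $d=3$. Each derivation takes something for granted: the regularity of the remaining diagrams, the form of the low-energy action, or a truncation of the flow equations.

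Much less has been proved. The mathematical renormalization-group treatments of Ref. [10] work order by order. For classical spins, the divergence was established in the 1970s with the help of correlation inequalities [11]. For quantum ground states there are bounds on the transverse fluctuations [12,13] and proofs of long-range order [14,15], which now include the spin-1/2 square-lattice antiferromagnet [16] and the dilute hard-sphere gas [17]. To our knowledge, there is no non-perturbative proof of the longitudinal singularity in a quantum ground state.

In this paper we give such a proof, starting from the microscopic Hamiltonian. In Sec. 2 we state two lower bounds on the longitudinal susceptibility and deduce the vanishing of the anomalous self-energy. In Sec. 3 we prove these bounds by using, in Bogoliubov's inequality, an operator that is quadratic in the slow fields. Quadratic trial functions have been used before to bound transport coefficients [18]. The main new step is an estimate of the ground-state energy of such an operator in terms of two-point functions alone.

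## 2. Longitudinal susceptibility and anomalous self-energy

We work on a periodic hypercubic lattice with even side $L$ and $V=L^d$ sites, $d=2,3$. The Hamiltonian is

$$
H=H_0-h\sum_x\sigma_x-E_0,\qquad
H_0=\sum_{\langle xy\rangle}(K_{xy}+Wn_xn_y)+\sum_x\Big[\frac g2n_x(n_x-1)-\mu n_x\Big], \tag{1}
$$

where $K_{xy}=-t(\psi_x^\dagger\psi_y+\psi_y^\dagger\psi_x)$, $t>0$, and $\psi_x=(\sigma_x+i\pi_x)/\sqrt2$ with $\sigma_x,\pi_x$ Hermitian. The source $0<h\le1$ selects the phase of the condensate, and $E_0$ sets the ground-state energy to zero. We treat two cases.

- **(B)** Canonical bosons, with $g>0$ and $W\ge0$. For $W=0$ this is the Bose–Hubbard model, the lattice regularization of the action studied in Ref. [9].
- **(S)** Spins $s$, with $\psi_x=S_x^-$, $n_x=s+S_x^3$ and any $g,W$. Hard-core bosons correspond to $s=1/2$.

By the Perron–Frobenius theorem, the ground state $\Omega$ is unique, positive in the occupation basis and invariant under the lattice symmetries. With $\rho_x=n_x-\langle n_x\rangle$, we have

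$$
[\rho_x,\sigma_x]=-i\pi_x,\qquad[\rho_x,\pi_x]=i\sigma_x,\qquad[\sigma_x,\pi_x]=iz_x, \tag{2}
$$

where $z_x=1$ in case (B) and $z_x=2(s-n_x)$ in case (S).

### 2.1. Correlation functions and hypotheses

We write $a_q=V^{-1/2}\sum_xe^{iqx}a_x$, $\int_q=V^{-1}\sum_q$ and $S_a(q)=\|a_q\Omega\|^2$. If $Q$ projects on the excited states, the static susceptibility of an operator $A$ is

$$
\chi(A)=\|H^{-1/2}QA\Omega\|^2+\|H^{-1/2}QA^\dagger\Omega\|^2 . \tag{3}
$$

We set $\chi_\parallel(p)=\chi(\sigma_p)$, $\chi_\perp(p)=\chi(\pi_p)$ and $\chi_\rho(p)=\chi(\rho_p)$. The mixed $\sigma\pi$ susceptibility vanishes because $H$, $\Omega$ and $\sigma_x$ are real while $\pi_x$ is imaginary. The zero-frequency normal and anomalous propagators are therefore $-\frac12(\chi_\parallel\pm\chi_\perp)$. With $\epsilon_p=-2t\sum_i\cos p_i$, Dyson's equation gives

$$
\Sigma_{\rm an}(p)=\tfrac12\big(\chi_\parallel^{-1}-\chi_\perp^{-1}\big),\qquad
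\Sigma_{\rm n}(p)+\epsilon_p-\mu=\tfrac12\big(\chi_\parallel^{-1}+\chi_\perp^{-1}\big). \tag{4}
$$

For a Hermitian local operator $O_x$, let $e_O(\eta)$ be the infinite-volume ground-state energy per site of $H_0-\eta\sum_xO_x$. This function is concave, and $\overline O=-e_O'(0^+)$ is the quasi-average of $O$. The condensate density $n_0$ is defined by $\phi_0=\overline\sigma=\sqrt{2n_0}$. By concavity, $\phi=\langle\sigma_x\rangle$ tends to $\phi_0$ when $L\to\infty$ and then $h\to0$.

We use two hypotheses.

- **(H1)** Condensation: $n_0>0$.
- **(H2)** Finite compressibility: there are $\kappa>0$ and $0<q_0\le1$ such that $\chi_\rho(q)\le\kappa$ for $|q|\le q_0$, for all small $h$ and large $L$.

Hypothesis (H2) cannot simply be dropped. The isotropic ferromagnet, which belongs to case (S), satisfies (H1) but has $\chi_\parallel=0$.

The infrared scale is $\lambda=w_p$, where

$$
w_q=(q^2+\alpha h)^{1/2}. \tag{5}
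$$

The value of the constant $\alpha>0$ matters only in Theorem 2. Throughout, $c$ and $C$ are positive constants independent of $L$, $h$ and $p$. All estimates hold for small $\lambda$ and $L\ge L_0(h)$. The symbol $o(1)$ refers to the limit $L\to\infty$ followed by $\lambda\to0$.

### 2.2. Infrared divergence

**Theorem 1.** *Under (H1) and (H2), in both cases (B) and (S),*

$$
\chi_\parallel(p)\ge\begin{cases}c/\lambda&\text{if }d=2,\\ c\ln(1/\lambda)&\text{if }d=3.\end{cases} \tag{6}
$$

For canonical bosons the constant can be made explicit. Let $D=\overline{-K}$ be the magnitude of the kinetic energy per bond, and let $\gamma=\overline\Gamma$, where

$$
\Gamma_x=\sum_y[\pi_y,[H,\pi_x]]=-2dt-\mu+g\big(\sigma_x^2+n_x-\tfrac12\big)+W\sum_{y\sim x}(\sigma_x\sigma_y+n_y). \tag{7}
$$

**Theorem 2.** *In case (B), under (H1) and (H2), one has $D>0$ and $u=\gamma\kappa/\phi_0^2\ge1$. With $\alpha=\phi_0/D$,*

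$$
\chi_\parallel(p)\ge\frac{4-o(1)}{(1+\sqrt u)^2}\,\frac{n_0}{\kappa^{1/2}D^{3/2}}\times
\begin{cases}\dfrac1{4\pi|p|}\arctan\dfrac{|p|}{2\sqrt{\alpha h}}&\text{if }d=2,\\[3mm]
\dfrac1{8\pi^2}\ln\dfrac1\lambda&\text{if }d=3.\end{cases} \tag{8}
$$

In the Bogoliubov approximation, $\kappa^{-1}=g+2dW$ and $\gamma=2n_0/\kappa$, so that $u=1$, and $D=2tn_0$ is the superfluid stiffness. For $h\to0$, the right-hand side of (8) then coincides with the zero-frequency hydrodynamic result [5,6], including the numerical coefficient. In general, Eq. (8) gives a microscopic lower bound on the amplitude that is left as an undetermined constant in Ref. [9].

### 2.3. Vanishing of the anomalous self-energy

Bogoliubov's $1/p^2$ theorem, Eq. (15) below, gives $\chi_\perp(p)\ge c/\lambda^2$. Equations (4) and (6) then imply

$$
|\Sigma_{\rm an}(p)|+|\Sigma_{\rm n}(p)+\epsilon_p-\mu|\le\begin{cases}C\lambda&\text{if }d=2,\\ C/\ln(1/\lambda)&\text{if }d=3.\end{cases} \tag{9}
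$$

This proves the Nepomnyashchii identity $\Sigma_{\rm an}(0)=0$ in the static limit, with a rate. It also contains the Hugenholtz–Pines relation.

Since $\partial_h\phi=\chi_\parallel(0)$, we can integrate (6) using Fatou's lemma. The equation of state is therefore singular:

$$
\liminf_{L\to\infty}\phi-\phi_0\ge\begin{cases}c\sqrt h&\text{if }d=2,\\ c\,h\ln(1/h)&\text{if }d=3.\end{cases} \tag{10}
$$

Both hypotheses are known to hold in a family of models. Take case (S) with $g=0$, $\mu=2dWs$ and $0<W\le2t$. This is the XXZ model with anisotropy $W/2t$. For $s=1/2$ it describes half-filled hard-core bosons with nearest-neighbor repulsion. For $W=2t$ it is unitarily equivalent to the Heisenberg antiferromagnet in a staggered field.

To check (H2), rotate one sublattice by $180^\circ$ about the axis 1. The bond term becomes
$$-2tS_x^1S_y^1-2t(iS_x^2)(iS_y^2)-WS_x^3S_y^3,$$
in which all matrices are real. Gaussian domination [14] states that the ground-state energy does not decrease when one adds
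$$W\sum_{\langle xy\rangle}\Big[\tfrac12(\xi_x-\xi_y)^2-(\xi_x-\xi_y)(S_x^3-S_y^3)\Big]$$
for any real $\xi$. The source is a real on-site term and does not affect this result (see also Koma [13]). Expanding to second order in $\xi$ and undoing the rotation gives
$$\chi_\rho(q)\le\Big[2W\sum_i(1+\cos q_i)\Big]^{-1},$$
which is (H2).

Long-range order in the 1–2 plane implies (H1) [19]. For $W\le2t$ it has been proved [14,15] in the following cases:

- $d=3$ and any $s$;
- $d=2$ and $s\ge1$;
- $d=2$, $s=1/2$ and $W/2t<0.13$.

*For these models, Eqs. (6), (9) and (10) hold unconditionally.* The bootstrap proof of Néel order [16] adds the spin-1/2 Heisenberg antiferromagnet on the square lattice.

## 3. The two-phonon Bogoliubov inequality

We denote $[H,A]$ by $\dot A$ and define the energy of an operator $B$ by

$$
\mathcal E(B)=\langle[B^\dagger,\dot B]\rangle=\|H^{1/2}B\Omega\|^2+\|H^{1/2}B^\dagger\Omega\|^2 .
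$$

The Cauchy–Schwarz inequality gives Bogoliubov's inequality,

$$
|\langle[A^\dagger,B]\rangle|^2\le\chi(A)\,\mathcal E(B). \tag{11}
$$

The usual choice $B=\rho_p$ rotates the phase and probes $\chi_\perp$. We take instead $B\propto\sum_qf_q\pi_{p-q}\rho_q$. This operator rotates the phase by an angle proportional to the phase itself, and thus creates pairs of phonons.

### 3.1. Local bounds and sum rules

In case (B), the diagonal part of $H$ grows quadratically with the particle number and the remainder at most linearly. Hence $\Omega$ lies in the domain of every power of the particle number, which justifies the algebra below.

Let $\|\Phi\|_*^2=\|\Phi\|^2+\langle\Phi,H\Phi\rangle$, and write $\|A\|_*$ for $\|A\Omega\|_*$. We call an operator *local* if it is a polynomial with bounded coefficients in the operators of a bounded number of neighboring sites. In case (B) we also require its degree in $\psi,\psi^\dagger$ to be at most two. Then, for every local $O$,

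$$
\langle\Phi,n_x^2\Phi\rangle\le C\|\Phi\|_*^2,\qquad|\langle\Phi,O\Phi'\rangle|\le C\|\Phi\|_*\|\Phi'\|_* . \tag{12}
$$

This is trivial in case (S). In case (B), normalize $\Phi$ and choose the site $x$ that maximizes $\nu^2=\langle\Phi,n_x^2\Phi\rangle$. The terms of $H$ that do not involve $x$, including $-E_0$, form a non-negative operator, since they give the energy of any state in which $x$ is empty. The other terms are bounded below by $\frac g2n_x^2-C(1+n_x+\sum_{y\sim x}n_y)$. Thus $\frac g2\nu^2\le\langle\Phi,H\Phi\rangle+C(1+\nu)$, which proves the first bound. The second follows by the Cauchy–Schwarz inequality.

Let $a$ be $\sigma$, $\pi$, $\rho$ or $\delta\sigma=\sigma-\phi$. For any linear combination $A$ of the $a_x$, the vector $A^\dagger\Omega$ is, up to a sign, the complex conjugate of $A\Omega$. Hence $\|A^\dagger\|_*=\|A\|_*$ and $\|H^{1/2}A\Omega\|^2=\frac12\mathcal E(A)$.

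The continuity equation reads

$$
\dot\rho_x=\sum_{y\sim x}j_{xy}-ih\pi_x,\qquad j_{xy}=[K_{xy},\rho_x]=-j_{yx}, \tag{13}
$$

and $[\rho_x,j_{xy}]=-[\rho_y,j_{xy}]=-K_{xy}$. Double commutators of $H$ with two of the fields are local, so that

$$
\mathcal E(\rho_q)\le|\langle K\rangle|q^2+h\phi\le Cw_q^2,\qquad\mathcal E(a_q)\le C,\qquad\int_qS_a(q)=\langle a_x^2\rangle\le C. \tag{14}
$$

From $\langle[\rho_q^\dagger,\pi_q]\rangle=i\phi$ and the Cauchy–Schwarz inequality, we recover the known bounds [12], valid for $|q|\le q_0$:

$$
\chi_\perp(q)\ge\frac{\phi^2}{\mathcal E(\rho_q)},\qquad
S_\rho(q)\le\tfrac12\sqrt{\kappa\,\mathcal E(\rho_q)}\le Cw_q,\qquad
S_\pi(q)\ge\frac{\phi^2}{4S_\rho(q)}\ge\frac c{w_q}. \tag{15}
$$

### 3.2. Energy of the two-phonon operator

Fix $p$ and set

$$
f_q=(w_q+w_{p-q})^{-2}\quad\text{if }|q|,|p-q|\le q_0,\qquad f_q=0\quad\text{otherwise}. \tag{16}
$$

Then $f_q=f_{p-q}$ and $f_qw_q^2\le1$. On its support, $f_q$ is comparable to $(q^2+\lambda^2)^{-1}$. We define

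$$
I=\int_qf_q^{3/2},\qquad J=\int_qf_q,\qquad U_a(k)=\int_qf_qS_a(k-q). \tag{17}
$$

For $L\sqrt h\ge1$, the sums $I$ and $J$ are comparable to the corresponding integrals. Thus $I\asymp1/\lambda$ and $J\asymp\ln(1/\lambda)$ if $d=2$, while $I\asymp\ln(1/\lambda)$ and $J\asymp1$ if $d=3$. In both cases $J\ge c$ and $J^2=o(I)$.

For $a=\pi,\sigma,\delta\sigma$ and any momentum $k$, consider

$$
B_k^a=V^{-1/2}\sum_qf_q\,a_{k-q}\rho_q=V^{-1/2}\sum_xb_xR_x=V^{-1/2}\sum_x\beta_x\rho_x . \tag{18}
$$

Here $b_x=e^{ikx}a_x$ and $f(x)=\int_qf_qe^{-iqx}$, while

$$
R_x=\sum_yf(x-y)\rho_y=V^{-1/2}\sum_qf_qe^{-iqx}\rho_q,\qquad
\beta_x=\sum_yf(y-x)b_y=V^{-1/2}\sum_qf_qe^{iqx}a_{k-q}.
$$

By (2), $b'_x=[\rho_x,b_x]=\pm ie^{ikx}a'_x$, where $a'=\sigma$ if $a=\pi$ and $a'=\pi$ otherwise.

Momentum conservation gives

$$
\|R_x\|_*^2=\int_qf_q^2\big[S_\rho(q)+\tfrac12\mathcal E(\rho_q)\big],\qquad
\|\beta_x\|_*^2=\int_qf_q^2\big[S_a(k-q)+\tfrac12\mathcal E(a_{k-q})\big].
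$$

Each nearest-neighbor difference $\nabla$ inserts a factor of at most $q^2$ in these sums. With (14) and (15), we obtain

$$
\begin{gathered}
\|R\|_*^2\le CI,\qquad\|\nabla R\|_*^2\le CJ,\\
\|\nabla\beta\|_*^2+h\|\beta\|_*^2\le C[U_a(k)+J],\qquad\|\nabla\nabla\beta\|_*^2+h\|\nabla\beta\|_*^2\le C.
\end{gathered} \tag{19}
$$

Since $|f(x)|\le J$, the commutator of a local operator with $R$, $\beta$ or their adjoints is $J$ times a local operator.

We now compute $\mathcal E(B_k^a)$ exactly. For $\mathcal B=\sqrt VB_k^a$ and any $O$, the Leibniz rule gives

$$
[H,\mathcal B]=\sum_x(\dot b_xR_x+\beta_x\dot\rho_x),\qquad
[\mathcal B^\dagger,O]=\sum_y\big(R_y^\dagger[b_y^\dagger,O]+[\rho_y,O]\beta_y^\dagger\big).
$$

We apply the second formula to each of the four factors in the first. The $\rho_x$ commute with each other, as do all the $b_x$ and $b_x^\dagger$.

- The factor $R_x$ contributes $\sum_x[H,\beta_x](b'_xR_x)^\dagger$.
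- The factor $\beta_x$ contributes $\sum_xb'_x\beta_x^\dagger\dot R_x$.
- For the factor $\dot b_x$, we use the Jacobi identity $[\rho_y,\dot b_x]=[b_x,\dot\rho_y]+\delta_{xy}\dot b'_x$. The last term contributes $\sum_x\dot b'_x\beta_x^\dagger R_x$, which combines with the previous item through $\langle[H,b'_x\beta_x^\dagger R_x]\rangle=0$.
- The contribution of the factor $\dot\rho_x$ is kept as it stands.

The result is $\mathcal E(B_k^a)=T_1+T_2+T_3+T_4$, with

$$
\begin{aligned}
T_1&=\frac1V\sum_{x,y}\langle R_y^\dagger[b_y^\dagger,\dot b_x]R_x\rangle,\\
T_2&=\frac1V\sum_{x,y}\langle\beta_x[\rho_y,\dot\rho_x]\beta_y^\dagger\rangle,\\
T_3&=\frac1V\sum_{x,y}\big\langle[b_x,\dot\rho_y]\beta_y^\dagger R_x+\beta_yR_x^\dagger[b_x^\dagger,\dot\rho_y]\big\rangle,\\
T_4&=\frac1V\sum_x\big\langle[H,\beta_x](b'_xR_x)^\dagger-b'_x[H,\beta_x^\dagger]R_x\big\rangle.
\end{aligned} \tag{20}
$$

The double commutators are local and vanish unless $|x-y|\le1$. Equations (12) and (19) therefore give $|T_1|\le CI$.

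By (13),

$$
T_2=\frac1V\sum_{\langle xy\rangle}\big\langle(\beta_x-\beta_y)(-K_{xy})(\beta_x-\beta_y)^\dagger\big\rangle+\frac hV\sum_x\langle\beta_x\sigma_x\beta_x^\dagger\rangle, \tag{21}
$$

so that $|T_2|\le C[U_a(k)+J]$.

Again by (13), $VT_3$ is a sum of $O(V)$ terms of the form $\langle OX^\dagger R\rangle$ or $\langle XR^\dagger O\rangle$, where $O$ is local and $X=\nabla\beta$ or $h\beta$. We commute $O$ to the middle and apply (12). Each term is then at most $C(\|X\|_*+J)(\|R\|_*+J)$, and $|T_3|\le C[U_a(k)+I]$.

In $T_4$ we move $b'_x$ to the right of $[H,\beta_x^\dagger]$. The commutator is $J$ times a local operator and costs $O(J\sqrt I)$. Since $H\Omega=0$, what remains is

$$
\frac1V\sum_x\big\langle\beta_x^\dagger Hb'_xR_x-\beta_xH(b'_xR_x)^\dagger\big\rangle
=\pm i\int_qf_q\big\langle a_{k-q}^\dagger HB_{k-q}^{a'}+a_{k-q}H(B_{k-q}^{a'})^\dagger\big\rangle .
$$

The Cauchy–Schwarz inequality gives

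$$
|T_4|\le\int_qf_q\,\mathcal E(a_{k-q})^{1/2}\,\mathcal E(B_{k-q}^{a'})^{1/2}+CJ\sqrt I. \tag{22}
$$

Collecting the four terms, we obtain

$$
\mathcal E(B_k^a)\le C\Big[U_a(k)+I+\int_qf_q\,\mathcal E(B_{k-q}^{a'})^{1/2}\Big]. \tag{23}
$$

No factorization of correlation functions has been used. The last term involves operators of the same family, so that the inequality closes.

### 3.3. Infrared behavior

Let $Y$ be the maximum of $\int_qf_q\,\mathcal E(B_{k-q}^a)^{1/2}$ over $k$ and $a\in\{\sigma,\pi\}$. It is finite at finite $L$. The Cauchy–Schwarz inequality gives

$$
\int_qf_q\,U_a(k-q)^{1/2}\le I^{1/2}\Big[\int_rS_a(r)\int_qf_q^{1/2}f_{k-q-r}\Big]^{1/2}. \tag{24}
$$

By Hölder's inequality with exponents $3$ and $3/2$, the inner sum is at most $I$. By (14), the right-hand side of (24) is then at most $CI$.

We take the square root of (23) and sum it against $f$. This yields $Y\le C(I+J\sqrt I+J\sqrt Y)$, and hence $Y\le CI$ because $J^2=o(I)$. Therefore

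$$
\mathcal E(B_k^a)\le C[U_a(k)+I],\qquad a=\pi,\sigma,\delta\sigma. \tag{25}
$$

We now use (11) with $A=\sigma_p$ and $B=B_p^\pi$. Writing $U=U_\pi(p)$, we find from (2)

$$
\langle[\sigma_p^\dagger,B_p^\pi]\rangle=iU+i\int_qf_q\langle z_{-q}\rho_q\rangle. \tag{26}
$$

The last term vanishes in case (B). In case (S) it equals $-2i\int_qf_qS_\rho(q)=O(J)$. By (15), $U\ge c\int_qf_q/w_{p-q}\ge cI$. It follows that

$$
\chi_\parallel(p)\ge\frac{(U-CJ)^2}{C(U+I)}\ge cI,
$$

which proves Theorem 1. ∎

### 3.4. Amplitude of the singularity

We now restrict ourselves to case (B). To obtain explicit constants, we must replace the local operators in (20) by their quasi-averages.

**Averaging over a cube.** Let $O$ be $-K$, $\Gamma$ or $\pm\sigma$, and let $O^{(\ell)}$ be its average over a cube $\Lambda$ of side $\ell$. We claim that for every $\varepsilon>0$ there is an $\ell$ such that, for small $h$,

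$$
O^{(\ell)}\le\overline O+\varepsilon(1+H). \tag{27}
$$

Write $H=H_\Lambda+H'+Z$. Here $H_\Lambda$ is the restriction of $H_0$ to $\Lambda$, and $H'$ acts outside $\Lambda$ and includes $-E_0$. The operator $Z$ contains the bonds leaving $\Lambda$ and the source in $\Lambda$. By (12), $\pm Z\le Cv(1+H)$ with $v=\ell^{d-1}+h\ell^d$.

Let $E_\Lambda(\eta)$ be the ground-state energy of $H_\Lambda-\eta\sum O_x$, where the sum runs over the terms supported in $\Lambda$. The proof of (12) applies equally to $H_\Lambda$ and $H'$, so that $|\langle Z\rangle|\le Cv$ in the product of their ground states. Using this product as a trial state for $H\ge0$ gives $H'\ge-E_\Lambda(0)-Cv$. Hence

$$
H_\Lambda-E_\Lambda(0)\le H+Cv(1+H).
$$

Since $\eta\sum O_x\le H_\Lambda-E_\Lambda(\eta)$, we obtain for $0<\eta\le1$

$$
\eta\,O^{(\ell)}\le\ell^{-d}[E_\Lambda(0)-E_\Lambda(\eta)]+C(\ell^{-1}+h)(1+H).
$$

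Taking first $\eta$ small, then $\ell$ large and $h$ small, proves (27).

Evaluated in $\Omega$, Eq. (27) gives $|\langle K\rangle|\le D+o(1)$ and $\langle\Gamma\rangle\le\gamma+o(1)$. If $D$ were zero, Eq. (15) would make $\int_qS_\pi$ diverge as $h\to0$, contrary to (14). Thus $D>0$. Equation (11) with $A=\rho_{q=0}$ and $B=\pi_{q=0}$ gives $\phi^2\le\kappa\langle\Gamma\rangle$, so that $u\ge1$.

Set $\alpha=\phi_0/D$ and $\zeta=n_0/\sqrt{\kappa D}$. Up to factors $1+o(1)$, Eqs. (14) and (15) become

$$
\mathcal E(\rho_q)\le Dw_q^2,\qquad\mathcal E(\pi_q)\le\gamma+Cq^2,\qquad S_\rho(q)\le\tfrac12\sqrt{\kappa D}\,w_q,\qquad S_\pi(q)\ge\frac\zeta{w_q}. \tag{28}
$$

Let $X_x$ be one of the families $R_x$, $\nabla\beta_x^\dagger$ or $\sqrt h\,\beta_x^\dagger$. By (12), replacing $O_x$ by its average over a cube around $x$ changes $V^{-1}\sum_x\langle X_x^\dagger O_xX_x\rangle$ by at most $C\ell\|\nabla X\|_*\|X\|_*$. Therefore

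$$
\frac1V\sum_x\langle X_x^\dagger O_xX_x\rangle\le\overline O\,\|X\Omega\|^2+\varepsilon\|X\|_*^2+C\ell\,\|\nabla X\|_*\|X\|_* . \tag{29}
$$

We take $a=\pi$ and $k=p$ in (20), with real parts understood. By (19) and $U\ge cI$, the last two terms of (29) are $o(U)$ if we let $\lambda\to0$ and then $\varepsilon\to0$. We abbreviate $w=w_q$ and $w'=w_{p-q}$. The symmetry of $f$ gives $\int_qf_q^2w=\int_qf_q^2w'=I/2$.

**The term $T_1$.** The operators $\tilde R_x=e^{ipx}R_x$ satisfy $\|\nabla\tilde R\|_*\le C(\sqrt J+\lambda\sqrt I)=o(\sqrt I)$. We may thus replace $\tilde R_y^\dagger$ by $\tilde R_x^\dagger$, and the sum over $y$ produces $\Gamma_x$. Equations (28) and (29) give

$$
T_1\le\gamma\int_qf_q^2S_\rho(q)+o(U)\le\tfrac12D\zeta I\,u+o(U). \tag{30}
$$

**The term $T_2$.** We apply (29) to (21) and use $1-f_qw^2=f_qw'(w'+2w)$:

$$
\begin{aligned}
T_2&\le D\int_qf_q^2w^2S_\pi(p-q)+o(U)\\
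&=D\Big[U-\int_qf_q^2w'(w'+2w)S_\pi(p-q)\Big]+o(U)\le D\big(U-\tfrac32\zeta I\big)+o(U).
\end{aligned} \tag{31}
$$

**The term $T_3$.** The source does not contribute, since the $\pi_x$ commute. For canonical bosons, $[\pi_x,j_{xy}]=t\pi_y$ and $[\pi_y,j_{xy}]=-t\pi_x$. The first half of $T_3$ is therefore

$$
\frac tV\sum_{\langle xy\rangle}\big\langle(\beta_x-\beta_y)^\dagger(\pi_y\tilde R_x-\pi_x\tilde R_y)\big\rangle .
$$

We collect the terms containing a given $\pi_x$. The two bonds along each lattice direction enter with opposite signs, so that the sum is at most

$$
C\big(\|\nabla\nabla\beta\|_*\|R\|_*+\|\nabla\beta\|_*\|\nabla\tilde R\|_*\big)=o(U).
$$

The second half takes the same form once $\pi$ is commuted through $\tilde R^\dagger$, which costs $O(J\sqrt U)$. Thus $T_3=o(U)$.

**The term $T_4$.** In (22) we write $B_k^\sigma=\phi f_k\rho_k+B_k^{\delta\sigma}$. By (28) and the triangle inequality for $\mathcal E^{1/2}$, the first part contributes at most

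$$
\phi_0\sqrt{\gamma D}\int_qf_q^2w'+o(I)=D\zeta I\sqrt u+o(I).
$$

By (24) and (25), the second part contributes $o(I)$ provided that

$$
\int_rS_{\delta\sigma}(r)\int_qf_q^{1/2}f_{p-q-r}=o(I). \tag{32}
$$

To prove (32), let $M=\sigma^{(\ell)}$. The U(1) symmetry gives $\overline{-\sigma}=\phi_0$, so that $\pm M\le\phi_0+\varepsilon(1+H)$ by (27). Applying this bound to the matrix element of $M$ between $M\Omega$ and $\Omega$ yields

$$
\langle M^2\rangle^2\le(\phi_0+\varepsilon)\big[(\phi_0+\varepsilon)\langle M^2\rangle+\varepsilon\langle MHM\rangle\big].
$$

Since $\langle MHM\rangle\le C$ and $\langle M\rangle=\phi_0+o(1)$, the variance of $M$ is at most $C\varepsilon+o(1)$. This variance is at least $\frac14\int_{|r|\le1/\ell}S_{\delta\sigma}(r)$. The momenta $|r|\le1/\ell$ therefore contribute at most $[C\varepsilon+o(1)]I$ to (32).

For $|r|>1/\ell$ and $|p|\le1/(2\ell)$, at least one of $|q|$ and $|p-q-r|$ exceeds $1/(4\ell)$. The inner sum in (32) is then at most $C\ell^2J=o(I)$. This proves (32), and

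$$
T_4\le D\zeta I\sqrt u+o(U). \tag{33}
$$

**The final bound.** Adding the four terms gives

$$
\mathcal E(B_p^\pi)\le D\Big\{U+\tfrac12\zeta I\big[(1+\sqrt u)^2-4\big]\Big\}+o(U).
$$

By (28), the symmetry of $f$ and $4ww'\le(w+w')^2$, we have, up to a factor $1+o(1)$,

$$
U\ge\frac\zeta2\int_{f_q\ne0}\frac1{ww'(w+w')}\ge2\zeta I .
$$

Since $u\ge1$, it follows that $\mathcal E(B_p^\pi)\le\frac14(1+\sqrt u)^2DU[1+o(1)]$. Equations (11) and (26) then give

$$
\chi_\parallel(p)\ge\frac{4-o(1)}{(1+\sqrt u)^2}\,\frac\zeta D\int_{f_q\ne0}\frac1{2ww'(w+w')}. \tag{34}
$$

The integrand equals $\int\frac{d\omega}{2\pi}(\omega^2+w^2)^{-1}(\omega^2+w'^2)^{-1}$, so that the last factor is the one-loop integral in $d+1$ dimensions with mass $\sqrt{\alpha h}$. For $L\to\infty$, up to an additive $O(1)$, it equals $(4\pi|p|)^{-1}\arctan(|p|/2\sqrt{\alpha h})$ if $d=2$ and $(8\pi^2)^{-1}\ln(1/\lambda)$ if $d=3$. This proves Theorem 2. ∎

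## 4. Conclusion

Condensation and a finite compressibility are enough to force the infrared singularity of interacting lattice bosons. They imply that the longitudinal susceptibility diverges at least as fast as field theory predicts, that the anomalous self-energy vanishes, and that the equation of state is singular in the source. For the hard-core bosons and antiferromagnets of Sec. 2.3 these statements are unconditional. For the Bose–Hubbard model they remain conditional on (H1) and (H2), and the amplitude is bounded in terms of four thermodynamic quantities.

Our bounds are one-sided and restricted to zero frequency. Matching upper bounds, the frequency dependence and the extension to the continuum are not addressed here.
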